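\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\eps}{\varepsilon}

\title{Stability and Breakdown for the 2D Compressible Navier--Stokes Equations with Horizontal Shear Viscosity on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rest state of the isentropic compressible Navier--Stokes equations on $\R^2$ when the shear viscosity acts in one direction only. We show that it is stable under small, smooth, localized perturbations if and only if the bulk viscosity is positive. With bulk viscosity, solutions are global and decay, and no symmetry of the data is needed. Without it, there are arbitrarily small compactly supported perturbations whose solutions break down in finite time. The stability problem is critical: any power loss in the decay of the horizontal velocity destroys the energy estimate. We obtain the exact rate from a mixed norm of the vorticity, together with faster decay of the density and of the second velocity component.

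\medskip
\noindent\textbf{Keywords:} Compressible Navier--Stokes equations; Horizontal viscosity; Stability; Decay estimate; Finite-time breakdown.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 35Q30; 35B35; 35B40; 35B44; 76N10.
\end{abstract}

\section{Introduction}

We consider the two-dimensional isentropic compressible Navier--Stokes equations with horizontal shear viscosity,
\begin{equation}\label{CNS}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\qquad x=(x_1,x_2)\in\R^2,\ t>0,\\
&\rho(\p_tu+u\cdot\nabla u)+\nabla P(\rho)=\mu\p_1^2u+\lambda\nabla\dv u,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\rho>0$ is the density, $u=(u_1,u_2)$ is the velocity, and $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. The shear viscosity is $\mu>0$, and we call $\lambda\ge0$ the bulk viscosity. We ask whether the rest state $(\rho,u)=(1,0)$ is stable.

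Unequal horizontal and vertical viscosities are customary in models of the ocean and the atmosphere. Bresch and Jabin \cite{BJ} constructed weak solutions for compressible flows of this kind when the two coefficients are close to each other. In \eqref{CNS} one of them is zero.

The two neighboring systems behave in opposite ways. If $\p_1^2$ is replaced by $\Delta$, small perturbations of the rest state are global and decay, by the theory of Matsumura and Nishida \cite{MN}; see also Hoff and Zumbrun \cite{HZ}. If $\mu=\lambda=0$, arbitrarily small smooth perturbations can form singularities, as shown by Sideris \cite{Sid} and, in the plane, by Rammaha \cite{Ram}.

Previous work on one-directional viscosity in the plane concerns incompressible fluids. Dong, Wu, Xu and Zhu \cite{DWXZ} proved stability on $\mathbb T\times\R$, where a Poincar\'e inequality is available. On $\R^2$, Wang, Wu and Zhu \cite{WWZ} proved stability for the fractional dissipation $|\p_1|^{2s}$ with $s<1$; see also \cite{SWZ}. Paicu and Zhu \cite{PZ} reached $s=1$ for data whose vorticity is odd in the dissipative variable. Stability with $s=1$ is also known in the presence of stratification \cite{WYZ} or of a background magnetic field \cite{WYZZ}. For compressible flows, Gao, Hu, Peng and Wu \cite{GHPW} use a background magnetic field in three dimensions, and they point out that global well-posedness with one-directional dissipation is open without it. We know of no global result for \eqref{CNS} on $\R^2$, with or without symmetry.

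The difficulty can be seen in the $H^k$ energy estimate. Even when $\lambda>0$, the dissipation does not control $\p_2^ku_1$, and one meets the term
\begin{equation}\label{bad}
\Big|\int\p_1u_1\,(\p_2^ku_1)^2dx\Big|
\le\frac\mu4\|\p_1\p_2^ku_1\|_{L^2}^2+C\|u_1\|_{L^\infty}^2\|\p_2^ku_1\|_{L^2}^2 .
\end{equation}
For the linearized system, $\|u_1\|_{L^\infty}^2$ generically decays like $1/t$ and no faster. A bound $C\eps^2/t$ gives a harmless growth $t^{C\eps^2}$. A bound $t^{-1+\delta}$ gives only $\exp(Ct^\delta)$, which is useless. So the exact linear rate must be proved for the nonlinear problem, although the convection is as strong as the viscosity at that rate, and although sound waves interact with the vorticity.

Our first result gives stability when $\lambda>0$.

\begin{thm}\label{thm1}
Let $\gamma>1$ and $\mu,\lambda>0$, and let $N\ge240$ be an integer. There are $\eps_0,C>0$, depending only on $\gamma,\mu,\lambda,N$, such that if $0<\eps\le\eps_0$ and
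\begin{equation}\label{data}
\|(\rho_0-1,u_0)\|_{H^N}+\|(\rho_0-1,u_0)\|_{W^{2,1}}\le\eps,
\end{equation}
then \eqref{CNS} has a unique global solution with $(\rho-1,u)\in C([0,\infty);H^N(\R^2))$. For all $t\ge0$,
\begin{align}
\|(\rho-1,u)(t)\|_{L^2}&\le C\eps(1+t)^{-\frac14+\frac{10}N},\label{res0}\\
\|(\rho-1,u)(t)\|_{H^{N-1}}&\le C\eps(1+t)^{-\frac1{6N}},\label{res1}\\
\|(\rho-1,u)(t)\|_{H^N}&\le C\eps(1+t)^{C\eps}.\label{res2}
\end{align}
Moreover,
\begin{gather}
\int_t^{2t}\|u_1\|_{L^\infty}^2d\tau\le C\eps^2,\qquad
\int_t^{2t}\|(\rho-1,u_2)\|_{L^\infty}^2d\tau\le C\eps^2(1+t)^{-\frac18},\label{res3}\\
\int_0^\infty\|(\nabla\rho,\dv u)\|_{L^\infty}d\tau\le C\eps.\label{res4}
\end{gather}
\end{thm}

The first bound in \eqref{res3} is the exact linear rate $t^{-1/2}$ in the mean. The second shows that $\rho-1$ and $u_2$ decay faster. Our second result shows that the bulk viscosity cannot be removed.

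\begin{thm}\label{thm2}
Let $\gamma>1$, $\mu>0$ and $\lambda=0$, and let $N\ge4$ be an integer. For every $\eps>0$ there are data satisfying \eqref{data}, with $u_0=0$ and $0\le\rho_0-1\in C_c^\infty(\R^2)$, for which \eqref{CNS} has no solution with $(\rho-1,u)\in C([0,\infty);H^N(\R^2))$.
\end{thm}

The proof of Theorem~\ref{thm1} follows \cite{WWZ} in coupling a high-order energy inequality with decay estimates. There the loop is closed by three devices: vertical weights, which provide integrability in $x_2$; a representation of the pressure that displays horizontal derivatives; and faster decay of $u_2$ in a mixed norm. The last two have analogues here. The pressure is handled by Lemma~\ref{lem:id}, and the faster decay of $u_2$, which now extends to the sound waves, by Lemma~\ref{lem:mixed}.

The estimates of \cite{WWZ} lose small powers of $t$, which is allowed when $s<1$. To avoid such a loss we work with
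\begin{equation}\label{defq}
q(t,x_1)=\int_\R|\omega(t,x_1,x_2)|\,dx_2,\qquad\omega=\p_1u_2-\p_2u_1 .
\end{equation}
Vertical transport, including that caused by the sound waves, drops out of the inequality satisfied by $q$. Hence $q$ decays at the rate of the one-dimensional heat equation, and it controls $u_1$ up to faster terms. The $L^2$ decay then follows from an $L^r$ estimate, with $r$ close to $1$, for the solenoidal part of $u$.

Several other ingredients are classical. Energy inequalities with a coefficient such as $\|u_1\|_{L^\infty}^2$ appear in \cite{CW,CRW}. The use of an $L^1$ bound with Nash's inequality goes back to \cite{Nash}, and for the vorticity to \cite{CL}. The dissipation of the density is recovered as in \cite{MN}. The proof of Theorem~\ref{thm2} adapts the averaging method of \cite{Sid}, with an exponential test function as in \cite{YZ}.

\begin{rem}
We have not tried to minimize $N$. We do not claim that the top norm in \eqref{res2} stays bounded, and we do not address the three-dimensional problem.
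\end{rem}

\noindent\textbf{Notations.} We write $\|\cdot\|_p$ for the $L^p$ norm, $\jt=1+t$ and $\nabla^\perp=(-\p_2,\p_1)$. The Leray projector is $\mathbb P$, and $\mathbb Q=I-\mathbb P$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\gamma,\mu,\lambda,N$.

Section~\ref{sec:tools} reformulates the system and collects the tools. Theorem~\ref{thm1} is proved in Section~\ref{sec:thm1} and Theorem~\ref{thm2} in Section~\ref{sec:thm2}. Two preliminary lemmas are proved in the appendix.

\section{Reformulation and Anisotropic Tools}\label{sec:tools}

Set
\[
\kappa=\frac{\gamma-1}2,\quad n=\frac{\rho^\kappa-1}\kappa,\quad\sigma=\frac1\rho-1,\quad d=\dv u,\quad Lu=\mu\p_1^2u+\lambda\nabla d .
\]
Then \eqref{CNS} becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\p_tn+d&=f_1:=-u\cdot\nabla n-\kappa nd,\\
\p_tu+\nabla n-Lu&=f_2:=-u\cdot\nabla u-\kappa n\nabla n+\sigma Lu .
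\end{aligned}\right.
\end{equation}
When $\|n\|_\infty$ is small, $\sigma$ and $\rho-1$ are smooth functions of $n$ vanishing at $0$, and the norms of $n$ and $\rho-1$ used below are equivalent. We put $U=(n,u)$, $w=\mathbb Pu$, $v=\mathbb Qu$, and
\[
X_k=\|U\|_{H^k},\qquad D_k=\|\p_1u\|_{H^k}+\|d\|_{H^k}+\|\nabla n\|_{H^{k-1}} .
\]
Since $\p_2u_2=d-\p_1u_1$,
\begin{equation}\label{Dk}
\|\nabla u_2\|_{H^k}+\|\nabla v\|_{H^k}+\|Lu\|_{H^{k-1}}+\|\p_1\omega\|_{H^{k-1}}\lesssim D_k .
\end{equation}
Thus $\p_2u_1$ is the only first derivative of $U$ that $D_k$ does not control. Smooth solutions satisfy the energy identity
\begin{equation}\label{phys}
\frac d{dt}\int\Big(\frac12\rho|u|^2+\frac{\pi(\rho)}{\gamma-1}\Big)dx+\mu\|\p_1u\|_2^2+\lambda\|d\|_2^2=0,
\end{equation}
where $\pi(\rho)=P(\rho)-P(1)-(\rho-1)\ge0$.

We first recall the Moser inequalities; see \cite[Chapter~2]{Maj}.

\begin{lem}\label{lem:moser}
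If $|\alpha|+|\alpha'|\le k$, then
\begin{align*}
\|\p^\alpha f\,\p^{\alpha'}g\|_2&\lesssim\|f\|_\infty\|g\|_{H^k}+\|g\|_\infty\|f\|_{H^k},\\
\|[\p^\alpha,f]g\|_2&\lesssim\|\nabla f\|_\infty\|g\|_{H^{k-1}}+\|g\|_\infty\|\nabla f\|_{H^{k-1}} .
\end{align*}
If $\|n\|_\infty$ is small, then $|\sigma|\lesssim|n|$ and $\|\nabla\sigma\|_{H^{k-1}}\lesssim\|\nabla n\|_{H^{k-1}}$.
\end{lem}

The next lemma extends \eqref{bad} to all distributions of the vertical derivatives. Its proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:tri}
Let $k\ge2$, $1\le a\le k$, and $f,\p_1f\in H^k(\R^2)$. Then
\[
\Big|\int\p_2^af\;\p_1\p_2^{k-a}f\;\p_2^kf\,dx\Big|\lesssim\|f\|_\infty\|\p_2^kf\|_2\|\p_1\p_2^kf\|_2 .
\]
\end{lem}

The following estimate separates $u_1$ from the components that decay faster.

\begin{lem}\label{lem:mixed}
Let $q$ be given by \eqref{defq}, and let $Z=X_3^{1/4}D_2^{3/4}$. Then
\[
\|(n,u_2,v)\|_\infty\lesssim Z,\qquad\|u_1\|_\infty\le\|q\|_{L^\infty(\R)}+CZ .
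\]
\end{lem}

\begin{proof}
For $g\in\{n,u_2,v\}$ we have $\|\nabla g\|_{H^1}\lesssim D_2\lesssim X_3$. Hence
\[
\|g\|_\infty\lesssim\|g\|_8+\|\nabla g\|_8\lesssim X_0^{1/4}D_2^{3/4}+D_2\lesssim Z .
\]
For $u_1$ we average over a vertical segment of length $h$ and use $\p_2u_1=\p_1u_2-\omega$:
\[
|u_1(x_1,x_2)|\le h^{-\frac12}\|u_1(x_1,\cdot)\|_{L^2(\R)}+q(x_1)+h^{\frac12}\|\p_1u_2(x_1,\cdot)\|_{L^2(\R)} .
\]
The one-dimensional Sobolev inequality gives
\begin{equation}\label{trace}
\sup_{x_1}\|g(x_1,\cdot)\|_{L^2(\R)}^2\le\|g\|_2\|\p_1g\|_2 .
\end{equation}
So the two slice norms are bounded by $(X_0D_2)^{1/2}$ and $D_2$. Optimizing in $h$ finishes the proof.
\end{proof}

The gradient part of the convection does not involve $\p_2u_1$.

\begin{lem}\label{lem:id}
For every smooth vector field $z$ on $\R^2$,
\[
\dv(z\cdot\nabla z)=\dv\big(z\dv z+2z_1\nabla^\perp z_2\big).
\]
\end{lem}

\begin{proof}
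Both sides equal $z\cdot\nabla\dv z+(\dv z)^2-2\det\nabla z$.
\end{proof}

The linearized sound waves are damped in every direction. This is also proved in Appendix~\ref{app}.

\begin{lem}\label{lem:semi}
Let $\mu,\lambda>0$ and
$\mathcal A(\xi)=\left(\begin{smallmatrix}0&-|\xi|\\|\xi|&-\mu\xi_1^2-\lambda|\xi|^2\end{smallmatrix}\right)$.
There is $c>0$ such that
\[
|e^{t\mathcal A(\xi)}|\lesssim\exp\Big(-\frac{ct|\xi|^2}{1+|\xi|^2}\Big),\qquad t\ge0 .
\]
\end{lem}

Finally, for a given $T>0$ we use the dyadic intervals
\[
I_j=\{t\in[0,T]:2^j\le\jt\le2^{j+1}\},\qquad j\ge0 .
\]
If $a\ge0$ and $\int_{I_j}a\,dt\le\eta\le1$ for all $j$, then counting the intervals that meet $[\tau,t]$ gives
\begin{equation}\label{gron}
\exp\int_\tau^ta\,ds\le e^2\big(\jt/\langle\tau\rangle\big)^{2\eta},\qquad0\le\tau\le t\le T .
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

System \eqref{sys} is symmetric hyperbolic apart from the term $\rho^{-1}Lu$. In an $H^N$ estimate, the extra derivative produced by the coefficient $\rho^{-1}$ falls on $\p_1u$ or $d$ and is absorbed by the viscosity. The usual energy method \cite{Maj} therefore gives a unique local solution in $C([0,T];H^N)$, with $\p_1u,d\in L^2(0,T;H^N)$. It continues as long as $X_N$ stays finite and $\rho$ stays away from zero. Top-order computations are justified by mollification. We concentrate on the a priori estimates.

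\subsection{Bootstrap assumptions}

We fix the exponents
\[
\beta=\frac14-\frac{10}N,\qquad b=\frac14-\frac{12}N,\qquad r=1+\frac{30}N .
\]
Since $N\ge240$, we have $\frac15\le b<\beta<\frac14$. Let
\[
A=\|\nabla n\|_\infty+\|\nabla v\|_\infty,\qquad\Gamma=\|u\|_\infty^2+A+D_4^2 ,
\]
and note that $\|d\|_\infty\lesssim A$. Put $\eps_1=C_0\eps$, where $C_0\ge1$ is chosen at the end. We assume that on $[0,T]$
\begin{equation}\label{boot}
X_N\le\eps_1\jt^{\frac1{5N}},\qquad X_0\le\eps_1\jt^{-\beta},\qquad\sup_j\int_{I_j}\Gamma\,dt\le\sqrt\eps ,
\end{equation}
and we shall recover these bounds with an extra factor $\frac12$. We take $\eps$ so small that $\eps_1^2\le\eps^{3/2}$. Implicit constants do not depend on $C_0$, $\eps$ or $T$.

\subsection{High-order energy estimate}

The following lemma is proved in Section~\ref{sec:energy}.

\begin{lem}\label{lem:energy}
Let $4\le k\le N$, and suppose that $X_4$ is sufficiently small. There are a functional $E_k$, comparable to $X_k^2$, and a constant $c>0$ such that
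\[
\frac d{dt}E_k+cD_k^2\le C\,\Gamma E_k .
\]
\end{lem}

Write $X=X_7$ and $D=D_7$. Interpolation between the first two bounds in \eqref{boot} gives
\begin{equation}\label{X}
X\lesssim\eps_1\jt^{-\beta+\frac7{4N}}\le\eps_1\jt^{-b}.
\end{equation}
In particular the lemma applies. With $k=N$, it gives by \eqref{gron}
\begin{equation}\label{top}
X_N\lesssim\eps\jt^{C\sqrt\eps}.
\end{equation}
With $k=7$, integration over $I_j$ gives
\begin{equation}\label{D}
\int_{I_j}D^2dt\lesssim\eps_1^2\,2^{-2bj}.
\end{equation}
Since $Z\le X^{1/4}D^{3/4}$, H\"older's inequality in time yields
\begin{equation}\label{Z}
\int_{I_j}Z^2dt\lesssim\eps_1^2\,2^{(\frac14-2b)j}\le\eps_1^2\,2^{-j/8}.
\end{equation}

\subsection{The decay of $u_1$}

We now prove the estimate in which no power of $t$ may be lost:
\begin{equation}\label{sharp}
\int_{I_j}\big(\|U\|_\infty^2+\|w\|_\infty^2\big)dt\lesssim\eps_1^2 .
\end{equation}
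Taking the curl of the second equation in \eqref{sys} gives
\[
\p_t\omega+\dv(u\omega)=\mu\p_1\big((1+\sigma)\p_1\omega\big)+S,\qquad S=\nabla^\perp\sigma\cdot Lu-\mu\p_1\sigma\,\p_1\omega .
\]
Apart from $\mu\p_1^2\omega$, the spatial terms here are products of two $L^2$ functions. Since $\omega_0\in L^1$, Duhamel's formula shows that $\omega\in C([0,T];L^1)$. As $1+\sigma>0$, Kato's inequality gives, in the sense of distributions,
\[
\p_t|\omega|+\dv(u|\omega|)\le\mu\p_1\big((1+\sigma)\p_1|\omega|\big)+|S| .
\]
We integrate in $x_2$, which removes the vertical transport, and find
\begin{equation}\label{qineq}
\p_tq\le\mu\p_1^2q+\p_1J+\bar S,
\end{equation}
where
\[
J=\int_\R\big(\mu\sigma\p_1|\omega|-u_1|\omega|\big)dx_2,\qquad\bar S=\int_\R|S|\,dx_2 .
\]
In the rest of this subsection, functions of $x_1$ alone are measured in $L^p(\R)$. By the Cauchy--Schwarz inequality, \eqref{Dk} and \eqref{trace}, the function $J$ is bounded in $L^1\cap L^2$ on $[0,T]$, and
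\begin{equation}\label{JS}
\|J\|_2\lesssim\|u\|_\infty\|q\|_2+XD,\qquad\|\bar S\|_1+\|\bar S\|_2\lesssim D^2 .
\end{equation}

Let $\Theta(t,x_1)$ solve
\[
\p_t\Theta=\mu\p_1^2\Theta+\p_1J+\bar S,\qquad\Theta(0)=q(0).
\]
By \eqref{data}, $\|q(0)\|_1+\|q(0)\|_\infty\lesssim\|\omega_0\|_{W^{1,1}}\lesssim\eps$. Thus $\Theta\in C([0,T];L^1\cap L^2)\cap L^2(0,T;H^1)$. By \eqref{qineq}, $q-\Theta$ is an integrable subsolution of the heat equation with zero initial value. Hence $0\le q\le\Theta$, and by \eqref{D},
\[
\|\Theta(t)\|_1=\int_\R\Theta\,dx_1\le\|q(0)\|_1+\int_0^T\|\bar S\|_1dt\lesssim\eps+\eps_1^2\lesssim\eps .
\]

Set $Y=\|\Theta\|_2^2$. The energy estimate for $\Theta$ and \eqref{JS} give
\[
Y'+\mu\|\p_1\Theta\|_2^2\lesssim\|u\|_\infty^2Y+X^2D^2+D^2Y^{\frac12}.
\]
Nash's inequality $Y\lesssim\|\Theta\|_1^{4/3}\|\p_1\Theta\|_2^{2/3}$ implies
\[
\jt^{-1}Y\le\frac\mu2\|\p_1\Theta\|_2^2+C\eps^2\jt^{-\frac32}.
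\]
We also have $2Y^{1/2}\le\eps^{-1}\jt^{1/4}Y+\eps\jt^{-1/4}$. Therefore
\begin{equation}\label{Y}
Y'+\jt^{-1}Y+\frac\mu2\|\p_1\Theta\|_2^2\le aY+g,
\end{equation}
with
\[
a=C\big(\|u\|_\infty^2+\eps^{-1}\jt^{\frac14}D^2\big),\qquad
g=C\big(\eps^2\jt^{-\frac32}+X^2D^2+\eps\jt^{-\frac14}D^2\big).
\]
Since $b>\frac18$, the bounds \eqref{boot}, \eqref{X} and \eqref{D} give
\[
\int_{I_j}a\,dt\lesssim\sqrt\eps,\qquad\int_{I_j}g\,dt\lesssim\eps^22^{-j/2}.
\]
For small $\eps$, Gr\"onwall's inequality and \eqref{gron} now yield
\[
Y(t)\lesssim\eps^2\jt^{-\frac34}+\int_0^t\big(\langle\tau\rangle/\jt\big)^{\frac34}g(\tau)\,d\tau\lesssim\eps^2\jt^{-\frac12}.
\]
Integrating \eqref{Y} over $I_j$, we get $\int_{I_j}\|\p_1\Theta\|_2^2dt\lesssim\eps^22^{-j/2}$. Consequently
\[
\int_{I_j}\|q\|_\infty^2dt\le\int_{I_j}\|\Theta\|_2\|\p_1\Theta\|_2dt\lesssim\eps^2 .
\]
Together with Lemma~\ref{lem:mixed}, \eqref{Z} and $w=u-v$, this proves \eqref{sharp}.

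\subsection{The decay of the acoustic part}

By Lemma~\ref{lem:id}, $\dv f_2=\dv\tilde f_2$, where
\[
\tilde f_2=-ud-2u_1\nabla^\perp u_2-\kappa n\nabla n+\sigma Lu .
\]
Each term of $f=(f_1,\tilde f_2)$ is the product of $\sigma$, or of a component of $U$, with a quantity controlled by $D$. Hence
\[
\|f\|_2\lesssim\|U\|_\infty D,\qquad\|f\|_1+\|f\|_{H^6}\lesssim XD .
\]
By \eqref{X}, \eqref{D} and \eqref{sharp},
\begin{equation}\label{f}
\int_{I_j}\|f\|_2dt\lesssim\eps_1^22^{-bj},\qquad
\int_{I_j}\big(\|f\|_1+\|f\|_{H^6}\big)dt\lesssim\eps_1^22^{(\frac12-2b)j}.
\end{equation}
The vector $V=(\hat n,|\xi|^{-1}\hat d)$ has the same modulus as $(\hat n,\hat v)$. By \eqref{sys}, it solves $\p_tV=\mathcal A(\xi)V+F$ with $|F|\le|\hat f|$. Lemma~\ref{lem:semi} gives
\begin{equation}\label{duh}
|V(t)|\lesssim e^{-\frac{ct|\xi|^2}{1+|\xi|^2}}|\hat U_0|+\int_0^te^{-\frac{c(t-\tau)|\xi|^2}{1+|\xi|^2}}|\hat f(\tau)|\,d\tau .
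\end{equation}

We draw two conclusions. First, $A\lesssim\int|\xi||V|\,d\xi$. Integrating \eqref{duh} in time, we obtain
\[
\int_0^TA\,dt\lesssim\mathcal M(U_0)+\int_0^T\mathcal M(f)\,dt,\qquad
\mathcal M(f):=\int\big(|\xi|^{-1}+|\xi|\big)|\hat f|\,d\xi .
\]
We split at $|\xi|=1$ and use the Hausdorff--Young inequality to find
\[
\mathcal M(f)\lesssim\|f\|_{4/3}+\|f\|_{H^3}\lesssim\|f\|_2^{\frac12}\big(\|f\|_1+\|f\|_{H^6}\big)^{\frac12}.
\]
By \eqref{f}, $\int_{I_j}\mathcal M(f)\,dt\lesssim\eps_1^22^{(\frac14-\frac32b)j}\le\eps_1^22^{-j/20}$. Therefore
\begin{equation}\label{A}
\int_0^TA\,dt\lesssim\eps .
\end{equation}

Second, \eqref{duh} implies
\[
\|(n,v)(t)\|_2\lesssim\eps\jt^{-\frac12}+\int_0^t\langle t-\tau\rangle^{-\frac12}\big(\|f\|_1+\|f\|_2\big)d\tau .
\]
We average over $I_j$ and use \eqref{f}. Since $\beta<2b<\frac12$,
\begin{equation}\label{ac}
2^{-j}\int_{I_j}\|(n,v)\|_2dt\lesssim2^{-j/2}\big(\eps+\eps_1^22^{(\frac12-2b)j}\big)\lesssim\eps2^{-\beta j}.
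\end{equation}

\subsection{The decay of the solenoidal part}

Applying $\mathbb P$ to \eqref{sys} gives $\p_tw-\mu\p_1^2w=\mathbb P(\sigma Lu-u\cdot\nabla u)$. The Leray projector is bounded on $L^r$, so Duhamel's formula and \eqref{data} show that $w\in C([0,T];W^{1,r})$.

We write $u\cdot\nabla u=u\cdot\nabla w+w\cdot\nabla v+v\cdot\nabla v$, where the last term is a gradient. Since $\dv w=0$, Lemma~\ref{lem:id} gives
\[
\dv(u\cdot\nabla w)=\dv(w\cdot\nabla w)+\sum_{i,j}\p_iv_j\p_jw_i=\dv\big(2w_1\nabla^\perp w_2+w\cdot\nabla v-wd\big).
\]
Thus
\[
\p_tw+u\cdot\nabla w-\mu\p_1^2w=h:=\mathbb Q\big(2w_1\nabla^\perp w_2+w\cdot\nabla v-wd\big)+\mathbb P\big(\sigma Lu-w\cdot\nabla v\big).
\]
Let $M=\|w\|_r$. Because $|\nabla w_2|=|\p_1w|$,
\begin{equation}\label{h}
\|h\|_r\lesssim\|w\|_\infty\|\p_1w\|_r+AM+\|\sigma Lu\|_r .
\end{equation}
We test the equation with $(|w|^2+\eta^2)^{\frac r2-1}w$ and let $\eta\to0$. This gives
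\[
\frac1r\frac d{dt}M^r+\mu(r-1)\int_{\{w\ne0\}}|w|^{r-2}|\p_1w|^2dx\le CAM^r+\|h\|_rM^{r-1}.
\]
Since $r<2$, and $\p_1w=0$ almost everywhere on $\{w=0\}$, H\"older's inequality gives
\[
\|\p_1w\|_r^2\le M^{2-r}\int_{\{w\ne0\}}|w|^{r-2}|\p_1w|^2dx .
\]
The first term in \eqref{h} can therefore be absorbed by Young's inequality, and
\begin{equation}\label{M}
M'\le C\big(A+\|w\|_\infty^2\big)M+C\|\sigma Lu\|_r .
\end{equation}

Define $p>2$ by $\frac1p=\frac1r-\frac12$. The Gagliardo--Nirenberg inequality gives
\[
\|\sigma Lu\|_r\lesssim\|n\|_pD\lesssim X^{\frac2p}D^{2-\frac2p},
\qquad\text{so}\qquad
\int_{I_j}\|\sigma Lu\|_rdt\lesssim\eps_1^22^{(\frac1p-2b)j}.
\]
These integrals are summable in $j$, since $2b-\frac1p=\frac{30}{N+30}-\frac{24}N>0$. By \eqref{sharp}, \eqref{A} and \eqref{gron}, we deduce from \eqref{M} that
\[
M\lesssim\eps\jt^{C\eps}.
\]
Now $\|w\|_2\le M^{r/2}\|w\|_\infty^{1-r/2}$, and $\frac{2-r}4=\beta+\frac5{2N}$. Hence \eqref{sharp} and H\"older's inequality in time give, for small $\eps$,
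\begin{equation}\label{sol}
2^{-j}\int_{I_j}\|w\|_2dt\lesssim\eps^{\frac r2}\eps_1^{1-\frac r2}\,2^{(C\eps-\frac{2-r}4)j}\le C_0^{\frac12}\eps\,2^{-\beta j}.
\end{equation}

\subsection{Closure of the bootstrap}

The energy in \eqref{phys} is nonincreasing and comparable to $X_0^2$. So $X_0\lesssim\eps$ on $I_0$, and for $t\in I_{j+1}$ the value $X_0(t)$ is bounded by a constant times the average of $X_0$ over $I_j$. By \eqref{ac} and \eqref{sol},
\[
X_0\le CC_0^{\frac12}\eps\jt^{-\beta}.
\]
By \eqref{D}, \eqref{sharp} and \eqref{A},
\begin{equation}\label{Gam}
\sup_j\int_{I_j}\Gamma\,dt\le C\eps .
\end{equation}
We choose $C_0$ large and then $\eps_0$ small. The last two estimates and \eqref{top} then give \eqref{boot} with an extra factor $\frac12$. By continuity, the solution is global and all the estimates above hold for every $T$.

This proves \eqref{res0}. Lemma~\ref{lem:energy}, \eqref{Gam} and \eqref{gron} give \eqref{res2}. Interpolating between these two bounds and using $\beta>\frac15$, we get \eqref{res1}. Finally, \eqref{res3} follows from \eqref{sharp}, \eqref{Z} and Lemma~\ref{lem:mixed}, and \eqref{res4} follows from \eqref{A}. Theorem~\ref{thm1} is proved once Lemma~\ref{lem:energy} is established.

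\subsection{Proof of Lemma \ref{lem:energy}}\label{sec:energy}

Set
\[
\mathcal R=X_4D_k^2+\big(\|u\|_\infty+D_4\big)X_kD_k+AX_k^2 .
\]
By \eqref{Dk} and Sobolev embedding,
\[
\|(\p_1u,\nabla u_2,\nabla n,d,Lu)\|_\infty\lesssim D_4,\qquad\|U\|_{W^{1,\infty}}\lesssim X_4 .
\]
For $\p^\alpha\in\{1,\p_1^k,\p_2^k\}$, system \eqref{sys} gives
\begin{equation}\label{en}
\frac12\frac d{dt}\|\p^\alpha U\|_2^2+\mu\|\p_1\p^\alpha u\|_2^2+\lambda\|\p^\alpha d\|_2^2=-K_1-\kappa K_2+K_3-K_4,
\end{equation}
where
\begin{align*}
K_1&=\int\p^\alpha(u\cdot\nabla n)\,\p^\alpha n\,dx,&
K_2&=\int\big(\p^\alpha(nd)\,\p^\alpha n+\p^\alpha(n\nabla n)\cdot\p^\alpha u\big)dx,\\
K_3&=\int\p^\alpha(\sigma Lu)\cdot\p^\alpha u\,dx,&
K_4&=\int\p^\alpha(u\cdot\nabla u)\cdot\p^\alpha u\,dx .
\end{align*}
We show that $|K_i|\lesssim\mathcal R$. Each integral splits into a principal part, in which $\p^\alpha$ falls on the second factor of the product, and a commutator. The commutators vanish when $\alpha=0$ and are otherwise estimated by Lemma~\ref{lem:moser}.

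The principal parts of $K_1$ and $K_4$ add up to $-\frac12\int d\,|\p^\alpha U|^2dx$, and each is $O(AX_k^2)$. The commutator in $K_1$ has $L^2$ norm $O(X_4D_k+AX_k)$. It is multiplied by $\|\p^\alpha n\|_2\le\min\{D_k,X_k\}$, so $|K_1|\lesssim\mathcal R$.

The principal part of $K_2$ is
\[
\int n\dv(\p^\alpha n\,\p^\alpha u)\,dx=-\int\p^\alpha n\,\p^\alpha u\cdot\nabla n\,dx ,
\]
and both commutators have $L^2$ norm $O(AX_k)$. Hence $|K_2|\lesssim AX_k^2$.

After one integration by parts, the principal part of $K_3$ is bounded by a constant times $\|\sigma\|_\infty D_k^2+\|\nabla\sigma\|_\infty D_kX_k$. The commutator satisfies
\[
\|[\p^\alpha,\sigma]Lu\|_2\lesssim\|\nabla\sigma\|_\infty\|Lu\|_{H^{k-1}}+\|Lu\|_\infty\|\nabla\sigma\|_{H^{k-1}}\lesssim D_4D_k .
\]
Hence $|K_3|\lesssim\mathcal R$.

It remains to treat the commutator in $K_4$. If $\p^\alpha=\p_1^k$, it is a sum of products of derivatives of $\p_1u$ and $\nabla u$, of total order $k-1$. If $\p^\alpha=\p_2^k$, its second component is a sum of such products of $\p_2u$ and $\nabla u_2$. In both cases the $L^2$ norm is $O(X_4D_k+D_4X_k)$. The remaining factor, $\p_1^ku$ or $\p_2^ku_2$, has norm $O(D_k)$, so these terms are $O(\mathcal R)$.

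For the first component with $\p^\alpha=\p_2^k$, we substitute $\p_2u_2=d-\p_1u_1$. We obtain a linear combination of
\[
\int\p_2^au_1\;\p_1\p_2^{k-a}u_1\;\p_2^ku_1\,dx
\quad\text{and}\quad
\int\p_2^au_1\;\p_2^{k-a}d\;\p_2^ku_1\,dx,\qquad1\le a\le k .
\]
The first integral is $O(\|u\|_\infty X_kD_k)$ by Lemma~\ref{lem:tri}. The second is $O(\|u\|_\infty D_kX_k+AX_k^2)$ by Lemma~\ref{lem:moser}. Thus $|K_4|\lesssim\mathcal R$.

To recover $\nabla n$, take $\p^{\alpha'}\in\{1,\p_1^{k-1},\p_2^{k-1}\}$. Then
\begin{align*}
\frac d{dt}\int\p^{\alpha'}u\cdot\nabla\p^{\alpha'}n\,dx+\|\nabla\p^{\alpha'}n\|_2^2
={}&\|\p^{\alpha'}d\|_2^2-\int\p^{\alpha'}d\,\p^{\alpha'}f_1\,dx\\
&+\int\p^{\alpha'}(Lu+f_2)\cdot\nabla\p^{\alpha'}n\,dx .
\end{align*}
Lemma~\ref{lem:moser} gives $\|(f_1,f_2)\|_{H^{k-1}}\lesssim(\|u\|_\infty+D_4)X_k+X_4D_k$. So the right-hand side is at most
\[
\tfrac12\|\nabla\p^{\alpha'}n\|_2^2+C\big(\|\p_1u\|_{H^k}^2+\|d\|_{H^k}^2\big)+C\mathcal R .
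\]
For a small fixed $\eta>0$, the functional
\[
E_k=\sum_\alpha\|\p^\alpha U\|_2^2+\eta\sum_{\alpha'}\int\p^{\alpha'}u\cdot\nabla\p^{\alpha'}n\,dx
\]
is comparable to $X_k^2$. By \eqref{en}, it satisfies $E_k'+2cD_k^2\le C\mathcal R$ for some $c>0$. If $X_4$ is small, Young's inequality gives $C\mathcal R\le cD_k^2+C\Gamma X_k^2$. This proves the lemma. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Let $\lambda=0$. Fix a nonzero $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$. For $0<\delta\le1$ and $R\ge1$, take
\[
\rho_0=1+\frac\delta R\,\zeta\Big(\frac{x_1}R\Big)\zeta(x_2),\qquad u_0=0 .
\]
The norms in \eqref{data} are $O(\delta)$ uniformly in $R$. We fix $\delta$ so that \eqref{data} holds. Suppose that the solution exists in $C([0,T];H^N)$ with $T=KR/\delta$. We shall reach a contradiction by choosing first $K$ and then $R$ large. Implicit constants in this section do not depend on $K$, $R$ or $\delta$.

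\subsection{Vertical propagation and energy bounds}

On $[0,T]$ the gradient $\nabla U$ is bounded, and by the continuity equation $\rho$ is bounded above and away from zero. Thus \eqref{sys} gives
\[
|\p_tn+d|+|\p_tu+\nabla n-\mu\rho^{-1}\p_1^2u|\le C_T|U| ,
\]
where $C_T$ depends on the solution. For $e(t)=\int_{x_2>1+t}|U|^2dx$, integration by parts yields
\[
e'\le-\int_{x_2=1+t}\big(|U|^2-2nu_2\big)dx_1-2\mu\int_{x_2>1+t}\Big(\frac{|\p_1u|^2}\rho+\p_1\sigma\,\p_1u\cdot u\Big)dx+C_Te .
\]
The boundary term is nonpositive, and the cross term is absorbed by Young's inequality. Hence $e'\le C_T'e$. Since $e(0)=0$,
\begin{equation}\label{supp}
(\rho,u)=(1,0)\quad\text{for }x_2\ge1+t .
\end{equation}

By \eqref{phys}, for $0\le t\le T$,
\begin{equation}\label{E0}
\int\big(\rho|u|^2+\pi(\rho)\big)dx+\int_0^T\|\p_1u\|_2^2d\tau\lesssim\frac{\delta^2}R .
\end{equation}
The strict convexity of $P$ gives $|\rho-1|\lesssim\pi^{1/2}+\pi$. Let $m=e^{x_2-t}$ on $\Omega_t=\{|x_1|<2R,\ x_2<1+t\}$, and $m=0$ elsewhere. Then $m\lesssim1$ and $\int m\,dx\lesssim R$. The Cauchy--Schwarz inequality and \eqref{E0} give, in this order,
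\begin{equation}\label{mb}
\int|\rho-1|m\,dx\lesssim\delta,\qquad\int\rho m\,dx\lesssim R,\qquad\int\rho|u|m\,dx\lesssim\delta .
\end{equation}

\subsection{Growth of an averaged quantity}

Choose $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set
\[
\Phi=\chi\Big(\frac{x_1}R\Big)e^{x_2-t},\qquad H(t)=\int\big((\rho-1)\Phi+\rho u\cdot\nabla\Phi\big)dx .
\]
By \eqref{supp}, only $\Omega_t$ contributes. There are $c_0,C_1>0$, independent of $K,R,\delta$, such that
\begin{equation}\label{Hb}
H(0)=c_0\delta,\qquad|H(t)|\le C_1\delta .
\end{equation}
The second bound follows from \eqref{mb}. We use the conservation form of \eqref{CNS}, the identities $\p_2\Phi=-\p_t\Phi=\Phi$, and $P(\rho)-P(1)=\rho-1+\pi$. They give $H'=\mathcal N+\mathcal E$, where
\begin{align*}
\mathcal N&=\int\big(\pi+\rho u_2^2\big)\Phi\,dx\ge0,\\
\mathcal E&=\int\Big((\rho-1+\pi+\rho u_1^2)\,\p_1^2\Phi+2\rho u_1u_2\,\p_1\Phi-\mu\,\p_1u\cdot\nabla\p_1\Phi\Big)dx .
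\end{align*}
On $\Omega_t$ we have $|\p_1^2\Phi|\lesssim R^{-2}m$ and $|\p_1\Phi|+|\nabla\p_1\Phi|\lesssim R^{-1}m$. By \eqref{E0} and \eqref{mb},
\[
|\mathcal E|\lesssim\frac\delta{R^2}+\frac{\|\p_1u\|_2}{R^{1/2}},\qquad
\int_0^T|\mathcal E|\,dt\lesssim\frac KR+\Big(\frac{K\delta}R\Big)^{\frac12}.
\]
For fixed $K$ and large $R$, the last integral is at most $c_0\delta/2$. Then
\begin{equation}\label{Hlow}
H(t)\ge\frac{c_0\delta}2+\int_0^t\mathcal N\,d\tau,\qquad0\le t\le T .
\end{equation}

On the other hand, the Cauchy--Schwarz inequality, \eqref{mb} and the bound $\mathcal N\lesssim\delta^2/R$ give
\[
H\le\int\big(|\rho-1|+\rho|u_2|\big)\Phi\,dx+\int\rho|u_1||\p_1\Phi|\,dx\lesssim(R\mathcal N)^{\frac12}+\frac\delta R .
\]
Since $H\ge c_0\delta/2$, it follows for large $R$ that $\mathcal N\ge c_1\delta^2/R$ on $[0,T]$, where $c_1>0$ is independent of $K,R,\delta$. Then \eqref{Hlow} gives $H(T)\ge c_1K\delta$. This contradicts \eqref{Hb} if $K>C_1/c_1$, and Theorem~\ref{thm2} is proved. \qed

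\appendix
\section{Proof of Lemmas in Section \ref{sec:tools}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
If $a=k$, integration by parts in $x_1$ turns the integral into $-2\int f\,\p_2^kf\,\p_1\p_2^kf\,dx$, and the bound is immediate.

Let $1\le a\le k-1$. Write $f=\sum_{i\in\mathbb Z}f_i$ for the homogeneous Littlewood--Paley decomposition in $x_2$; see \cite{BCD}. The integral is the sum of the terms
\[
\int\p_2^af_i\;\p_1\p_2^{k-a}f_j\;\p_2^kf_l\,dx .
\]
Such a term vanishes unless the two largest indices differ by at most a fixed constant. If $j$ is the smallest index, we integrate by parts in $x_1$. After this step, the factor with the smallest index $i_0$ never carries $\p_1$, and exactly one of the other two factors does. Let $i_2$ be the index of that factor and $i_1$ the remaining index.

Each factor has at least one vertical derivative, and there are $2k$ in total. We estimate the lowest factor in $L^\infty$ and the other two in $L^2$. By Bernstein's inequalities, each term is bounded by
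\[
C\,2^{i_0-i_1}\|f\|_\infty\|\p_2^kf_{i_1}\|_2\|\p_1\p_2^kf_{i_2}\|_2,\qquad i_0\le i_1,\quad|i_1-i_2|\le C .
\]
We sum first in $i_0$, and then apply the Cauchy--Schwarz inequality in $i_1$ and $i_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:semi}]
Let $(y,z)'=\mathcal A(\xi)(y,z)$, and put $\ell=\mu\xi_1^2+\lambda|\xi|^2$, which is comparable to $|\xi|^2$. For small $\eta>0$, the quantity
\[
W=|y|^2+|z|^2-\frac{\eta|\xi|}{1+|\xi|^2}\operatorname{Re}(y\bar z)
\]
is comparable to $|y|^2+|z|^2$, and
\[
W'=-2\ell|z|^2-\frac{\eta|\xi|}{1+|\xi|^2}\Big(|\xi||y|^2-|\xi||z|^2-\ell\operatorname{Re}(y\bar z)\Big).
\]
We have $\ell|y||z|\le\frac12|\xi||y|^2+C|\xi|^3|z|^2$. Taking $\eta$ small, we obtain
\[
W'\le-\ell|z|^2-\frac{\eta|\xi|^2}{2(1+|\xi|^2)}|y|^2\le-\frac{2c|\xi|^2}{1+|\xi|^2}W
\]
for some $c>0$, which proves the lemma.
\end{proof}

\end{document}
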